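# The discrete Sturm theorem by taking differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorbachev, Ivanov and Tikhonov proved that a nonzero combination of the $m$-th through $n$-th eigenvectors of a Jacobi matrix has between $m-1$ and $n-1$ discrete zeros. We prove this by a short induction: dividing by the first eigenvector and taking differences gives the same problem for a smaller Jacobi matrix. The proof uses no determinants, no limits and no prior count of the zeros of individual eigenvectors. We also give short proofs of their other two main results, on monotone expansion coefficients and on Chebyshev alternation.

## 1. The theorem and its known proofs

Let $I=\{0,\dots,q\}$ and $f\colon I\to\mathbb R$. A *signing* of $f$ is a map $\sigma\colon I\to\{\pm1\}$ with $\sigma f\ge0$. A *change* of $\sigma$ is an edge $\{\nu,\nu+1\}$ with $\sigma(\nu)\ne\sigma(\nu+1)$. Let $S^-(f)$ and $S^+(f)$ be the least and greatest number of changes of a signing of $f$. The number of *discrete zeros* of $f$ is
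$$N(f)=\#\{\nu: f(\nu)=0\}+\#\{\nu\ge1: f(\nu-1)f(\nu)<0\}.$$

A *Jacobi operator* on $I$ has the form
$$(Af)(\nu)=\ell_\nu f(\nu-1)+h_\nu f(\nu)+r_\nu f(\nu+1),$$
where the $h_\nu$ are real, $\ell_0=r_q=0$, and all other $\ell_\nu,r_\nu$ are positive. Terms with coefficient $\ell_0$ or $r_q$ are omitted.

Choose weights $d_\nu>0$ with $d_\nu r_\nu=d_{\nu+1}\ell_{\nu+1}$. Then $A$ is self-adjoint for $\langle f,g\rangle=\sum d_\nu f(\nu)g(\nu)$. An eigenvector for a given eigenvalue is determined recursively by its value at $0$. So $A$ has simple real eigenvalues $\lambda_1>\dots>\lambda_{q+1}$, with orthogonal eigenvectors $\psi_1,\dots,\psi_{q+1}$ normalized by $\psi_k(0)=1$.

**Theorem 1** ([GIT, Theorem 1.11]). *Let $1\le m\le n\le q+1$. Every nonzero $V\in\operatorname{span}(\psi_m,\dots,\psi_n)$ satisfies*
$$m-1\le S^-(V)\le N(V)\le S^+(V)\le n-1.$$

The Sturm–Liouville problem $J_{q+1}\psi=\lambda\rho\psi$ of [GIT] is the case $A=\rho^{-1}J_{q+1}$. Thus nonsymmetric matrices, arbitrary positive weights and every real boundary parameter are included. Section 3 spells out the correspondence.

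### Previous proofs

The continuous theorem is due to Sturm and Liouville; see [BH1]. I know three routes to the discrete one.

1. **Liouville's iteration** [GIT]. One first counts the zeros of each $\psi_k$. Rolle-type lemmas for $S^-$, $N$ and $S^+$ then show that $\lambda_1-A$ does not decrease these counts. Finally one lets $j\to\pm\infty$ in $(\lambda_1-A)^jV$.

2. **Oscillatory matrices.** Gantmacher and Krein proved the outer inequalities for oscillatory matrices [GK, Ch. II, Theorem 6]; see also [P]. The matrix $A$ need not be oscillatory, but $A+c$ is for large $c$ [GK, Ch. II, Theorem 11], and it has the same eigenvectors. So the outer inequalities are classical. This route rests on total positivity, compound matrices and Perron's theorem.

3. **Exterior powers.** This is the matrix form of Gelfand's strategy [BH2]; compare [S]. It is the shortest earlier route I know. One computes the spectrum of the operator induced by $A$ on $\bigwedge^n\mathbb R^{q+1}$, and checks that its matrix is irreducible and nonnegative off the diagonal. Perron–Frobenius then shows that all maximal minors of $(\psi_1,\dots,\psi_n)$ have one sign. A determinant argument converts this into a bound on sign changes.

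### What is new

The contribution is the proofs, not the statements. In Section 2 the upper bound follows from the positivity of $\psi_1$, a one-line Rolle inequality and one subtraction. Compared with route 1, the preliminary oscillation theorem, the case analyses and the limits all disappear. Compared with routes 2 and 3, no minors or exterior powers occur. The only outside fact used is the spectral theorem for symmetric matrices.

The ingredients are old. Dividing by $\psi_1$ and applying Rolle's theorem is Liouville's first move. The smaller operator is the Darboux–Crum transform [Cr], whose discrete forms appear in [OS] and [CJ]. Bonnefont and Joulin [BJ] iterate this transform to estimate eigenvalues of diffusions, and note its connection with Chebyshev systems. The sign-flipping in Step 4 is standard in the theory of [GK]. I have not seen these ingredients assembled into a proof of Theorem 1. The saving comes from staying with the smaller operator and using induction, whereas Liouville's method differentiates again and returns to the original operator.

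Sections 3 and 4 prove the other two theorems that [GIT] calls main results, also at full strength. No lemma of [GIT] is used anywhere.

## 2. Proof of Theorem 1

**Step 1: $\psi_1>0$.** The vector $\psi_1$ maximizes $\langle Af,f\rangle/\langle f,f\rangle$. So does $|\psi_1|$, because the off-diagonal entries of $A$ are nonnegative. Hence $|\psi_1|$ is an eigenvector for $\lambda_1$, and it equals $\psi_1$. If it vanished at a point, the eigenvalue equation would make it vanish at the neighbouring points, and hence everywhere.

**Step 2: Rolle's inequality.** For $q\ge1$, put $\Delta f(\nu)=f(\nu+1)-f(\nu)$ on $\{0,\dots,q-1\}$. Then
$$S^+(f)\le S^+(\Delta f)+1.\tag{1}$$
Indeed, let $\sigma$ be a signing of $f$ with $s$ changes. At each change $\{\nu,\nu+1\}$,
$$\sigma(\nu+1)\,\Delta f(\nu)=|f(\nu+1)|+|f(\nu)|\ge0.$$
These $s$ signs $\sigma(\nu+1)$ alternate, so they extend to a signing of $\Delta f$ with at least $s-1$ changes.

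**Step 3: the upper bound.** We show by induction on $n$, for all Jacobi operators at once, that $S^+(V)\le n-1$ for nonzero $V\in\operatorname{span}(\psi_1,\dots,\psi_n)$.

If $V$ is a multiple of $\psi_1$, then $S^+(V)=0$ by Step 1. This covers $n=1$.

Otherwise, replace $A$ by the Jacobi operator $f\mapsto\psi_1^{-1}(A-\lambda_1)(\psi_1f)$, and divide $V$ and all $\psi_k$ by $\psi_1$. This changes neither signs nor the order of the eigenvalues. We may therefore assume that $\psi_1\equiv1$, that $\lambda_1=0$, and that $V$ is not constant. The rows of $A$ now sum to zero, so
$$(Af)(\nu)=r_\nu\,\Delta f(\nu)-\ell_\nu\,\Delta f(\nu-1).$$
Subtracting consecutive rows gives $\Delta A=A'\Delta$, where
$$(A'g)(\nu)=\ell_\nu\,g(\nu-1)-(r_\nu+\ell_{\nu+1})\,g(\nu)+r_{\nu+1}\,g(\nu+1).$$
This is a Jacobi operator on $\{0,\dots,q-1\}$.

For $k\ge2$ the vector $\psi_k$ is not constant, so $\Delta\psi_k$ is an eigenvector of $A'$ with eigenvalue $\lambda_k$. This accounts for all $q$ eigenvalues of $A'$. Thus $\Delta V$ is a nonzero combination of the first $n-1$ eigenvectors of $A'$. By induction $S^+(\Delta V)\le n-2$, and (1) gives $S^+(V)\le n-1$.

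**Step 4: the lower bound.** Write $f^\#(\nu)=(-1)^\nu f(\nu)$. The map $\sigma\mapsto\sigma^\#$ takes the signings of $V$ onto those of $V^\#$, and it exchanges changes with non-changes. Hence $S^-(V)=q-S^+(V^\#)$.

The Jacobi operator with coefficients $(\ell_\nu,-h_\nu,r_\nu)$ has eigenvectors $\psi_k^\#$ with eigenvalues $-\lambda_k$. So $V^\#$ is a combination of its first $q+2-m$ eigenvectors. Step 3 gives $S^+(V^\#)\le q+1-m$, that is, $S^-(V)\ge m-1$.

**Step 5: $S^-(f)\le N(f)\le S^+(f)$ for every $f\ne0$.** Orient all edges away from one fixed point where $f\ne0$. Edges with $f(\nu-1)f(\nu)<0$ are changes of every signing, and any other change touches a point where $f=0$.

Working outwards, give each such point the sign opposite to that of its predecessor. Its incoming edge is then a change, so $S^+(f)\ge N(f)$. If instead each receives the same sign as its predecessor, only its outgoing edge can be a change, so $S^-(f)\le N(f)$. $\square$

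The case $m=n=k$ says that $\psi_k$ has exactly $k-1$ discrete zeros. This is [GIT, Theorem 1.10], which is an input there and a consequence here.

## 3. Polynomials with their largest zeros removed

Let $\alpha_\nu,\eta$ be real and $\beta_\nu,\gamma_\nu,\rho_\nu$ positive. As in [GIT], set $P_{-1}=0$, $P_0=1$ and
$$\gamma_{\nu-1}P_{\nu-1}(t)+\alpha_\nu P_\nu(t)+\beta_\nu P_{\nu+1}(t)=t\rho_\nu P_\nu(t).\tag{2}$$
Each $P_\nu$ has degree $\nu$ and a positive leading coefficient. Put $Q=P_{q+1}-\eta P_q$.

Let $A$ be the Jacobi operator with
$$\ell_\nu=\frac{\gamma_{\nu-1}}{\rho_\nu}\ \ (\nu>0),\qquad r_\nu=\frac{\beta_\nu}{\rho_\nu},\ \ h_\nu=\frac{\alpha_\nu}{\rho_\nu}\ \ (\nu<q),\qquad h_q=\frac{\alpha_q+\eta\beta_q}{\rho_q}.$$
Take the weights $d_\nu=\rho_\nu\prod_{i<\nu}(\beta_i/\gamma_i)$. For $\mathbf P(t)=(P_0(t),\dots,P_q(t))$, relation (2) reads
$$(t-A)\mathbf P(t)=\bigl(0,\dots,0,\kappa Q(t)\bigr),\qquad \kappa=\beta_q/\rho_q>0.\tag{3}$$
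Hence the $\lambda_k$ are the zeros of $Q$, and $\psi_k=\mathbf P(\lambda_k)$. These are exactly the eigenfunctions of [GIT].

**Theorem 2** ([GIT, Theorem 1.14]). *Let $q\ge1$ and $0\le m\le q$. Let $b$ exceed all zeros of $P_q$, and put $\eta_b=P_{q+1}(b)/P_q(b)$. Write*
$$\frac{Q(t)}{(t-\lambda_1)\cdots(t-\lambda_{m+1})}=\sum_{\nu=0}^{q-m}d_\nu a_\nu P_\nu(t).\tag{4}$$
*Then the numbers $a_\nu/P_\nu(b)$, $0\le\nu\le q-m$, are positive. For $m\ge1$ they strictly decrease. For $m=0$ they strictly decrease, are constant, or strictly increase, according as $\eta<\eta_b$, $\eta=\eta_b$, or $\eta>\eta_b$.*

The positivity of the $a_\nu$ is due to Cohn and Kumar [CK, Theorem 3.1]. The proof in [GIT] expresses the coefficients and their differences as determinants. We instead apply Theorem 1 to the two vectors $a$ and $(b-A)a$.

*Proof.* We write coordinates as subscripts. Put $s=q-m$, and extend $a$ by zero to $I$. The polynomial (4) equals $\langle a,\mathbf P(t)\rangle$ and vanishes at $\lambda_k$ for $k>m+1$. Therefore
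$$a\in E:=\operatorname{span}(\psi_1,\dots,\psi_{m+1}).$$
By Theorem 1, no signing of a nonzero vector in $E$ has more than $m$ changes.

*Positivity.* Comparing leading coefficients gives $a_s>0$. Suppose $a_i\le0$ for some $i<s$. Choose the signs $-,+$ at $i,s$, and continue alternating through the $m$ final zeros. This gives a signing with at least $m+1$ changes, which is impossible. So $a_0,\dots,a_s>0$.

Also $u:=\mathbf P(b)$ is positive. To see this, let $t_0$ be the largest real zero of $P_1\cdots P_q$, so that $P_\nu(t_0)\ge0$ for $\nu\le q$. If $j$ is the first index with $P_j(t_0)=0$, then (2) gives $P_{j+1}(t_0)<0$. Hence $j=q$, so $b>t_0$ and $u>0$.

*Monotonicity.* Put
$$g=(b-A)a\in E,\qquad W_\nu=\sum_{i\le\nu}d_iu_ig_i.$$
For $i<q$, equation (3) gives $u_ig_i=a_i(Au)_i-u_i(Aa)_i$. Since $d_ir_i=d_{i+1}\ell_{i+1}$, the sum telescopes:
$$W_\nu=d_\nu r_\nu u_\nu u_{\nu+1}\Bigl(\frac{a_\nu}{u_\nu}-\frac{a_{\nu+1}}{u_{\nu+1}}\Bigr)\qquad(\nu<q).\tag{5}$$
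Self-adjointness and (3) also give
$$W_q=\langle(b-A)u,a\rangle=\kappa d_qa_qu_q\,(\eta_b-\eta).\tag{6}$$

If $m=0$, then $g=(b-\lambda_1)a$, so all the $W_\nu$ have the same sign, possibly zero. By (6) it is the sign of $\eta_b-\eta$, and (5) gives the three cases.

If $m\ge1$, then $a_q=0$, so $W_q=0$. Moreover $g_{s+1}=-\ell_{s+1}a_s<0$, and the $m-1$ later entries of $g$ vanish. Suppose $W_\nu\le0$ for some $\nu<s$. Then $g_i\le0$ for some $i\le\nu$. The remaining terms of $W_q$ have nonnegative sum and include a negative term, so $g_j>0$ for some $j$ with $\nu<j\le s$.

Choose the signs $-,+,-$ at $i,j,s+1$, and continue alternating through the final zeros. This gives a signing of $g$ with at least $2+(m-1)$ changes, which is impossible. So $W_\nu>0$ for all $\nu<s$, and (5) finishes the proof. $\square$

## 4. The alternation theorem

Let $1\le n\le q$, and let $L$ be the span of linearly independent functions $\varphi_1,\dots,\varphi_n$ on $I$. Put
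$$\Phi(\nu)=(\varphi_1(\nu),\dots,\varphi_n(\nu)),\qquad D(\nu_1,\dots,\nu_n)=\det\bigl(\Phi(\nu_1),\dots,\Phi(\nu_n)\bigr).$$
Approximation is in the maximum norm. We say that $e$ *alternates* if there are $\nu_0<\dots<\nu_n$ and $\varepsilon=\pm1$ with $\varepsilon(-1)^ie(\nu_i)=\|e\|$ for all $i$.

**Theorem 3** ([GIT, Theorem 1.4 and Corollary 1.6]). *The following are equivalent.*

- (a) *$N(p)\le n-1$ for every nonzero $p\in L$.*
- (b) *For every $f$ and every best approximant $p^*\in L$ of $f$, the error $p^*-f$ alternates.*
- (c) *The determinants $D(\nu_1,\dots,\nu_n)$ with $\nu_1<\dots<\nu_n$ are nonzero and have one sign.*
- (d) *$S^+(p)\le n-1$ for every nonzero $p\in L$.*

*When they hold, any $p\in L$ with alternating error is the unique best approximant.*

As [GIT] records, the implications from (c) to (a) and (d) are in [KS, Ch. VII], and a matrix form of (b)$\Leftrightarrow$(c) is in [MZO]. We close a single cycle of implications, which avoids the interval constructions of [GIT, Section 2]. The step (c)$\Rightarrow$(b) is the textbook argument [Ch]. It uses separation of a point from a compact convex set, and Carathéodory's theorem: a point in the convex hull of a subset of $\mathbb R^n$ is a convex combination of at most $n+1$ of its points.

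*Proof.* **(a)$\Rightarrow$(c).** A vanishing determinant would give a nonzero $p\in L$ vanishing at $n$ points, so none vanishes.

Every increasing tuple can be moved to $(0,\dots,n-1)$ by repeatedly lowering one entry $\nu_i$ to an unoccupied position $\nu_i-1$. Consider one such move, and let $p(\nu)$ be the determinant with $\nu$ in place of $\nu_i$. Then $p$ is a nonzero element of $L$ that vanishes at the other $n-1$ entries. So (a) rules out $p(\nu_i-1)p(\nu_i)<0$, and the move preserves the sign.

**(c)$\Rightarrow$(b).** Let $e=p^*-f$. We may assume $e\ne0$. Put $M=\{\nu:|e(\nu)|=\|e\|\}$. The origin lies in the convex hull of the vectors $e(\nu)\Phi(\nu)$, $\nu\in M$. Otherwise separation gives $p\in L$ with $ep>0$ on $M$, and $p^*-\delta p$ is a better approximant for small $\delta>0$.

By Carathéodory's theorem, $\sum_i t_ie(\nu_i)\Phi(\nu_i)=0$ for some $t_i>0$ and at most $n+1$ points $\nu_0<\nu_1<\cdots$ of $M$. By (c) there are exactly $n+1$ points. By Cramer's rule, the coefficients $t_ie(\nu_i)$ are proportional to $(-1)^iD(\nu_0,\dots,\widehat{\nu_i},\dots,\nu_n)$, where the hat marks an omitted entry. So their signs alternate.

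**(b)$\Rightarrow$(d).** Let $X\subset I$ have $n+1$ points. Let $y\ne0$ be any function supported in $X$ with $\sum yp=0$ for all $p\in L$. One exists because $\dim L=n$. Put $f=\operatorname{sign}y$, with $\operatorname{sign}0=0$. For every $p\in L$,
$$\sum|y|=\sum y\,(f-p)\le\|f-p\|\sum|y|.$$
Since $\|f\|=1$, the zero function is a best approximant of $f$. By (b), *every such $y$ is nonzero at all points of $X$, with alternating signs.*

Now suppose that $0\ne p\in L$ and $S^+(p)\ge n$. Choose $X$ so that a signing of $p$ has alternating signs on it. The terms of $\sum yp=0$ are then all nonnegative or all nonpositive, so $p$ vanishes on $X$. Thus the restrictions of $L$ to $X$ form a space of dimension at most $n-1$. We could therefore have chosen $y$ supported on only $n$ points of $X$, a contradiction.

**(d)$\Rightarrow$(a).** This is Step 5 of Section 2.

Finally, suppose that $p-f$ alternates, and that $p'\in L$ satisfies $\|p'-f\|\le\|p-f\|$. Then $\varepsilon(-1)^i(p-p')(\nu_i)\ge0$ at the $n+1$ alternation points. So $S^+(p-p')\ge n$, and (d) gives $p'=p$. $\square$

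## References

[BH1] P. Bérard and B. Helffer, *Sturm's theorem on zeros of linear combinations of eigenfunctions*, Expo. Math. 38 (2020), 27–50.

[BH2] P. Bérard and B. Helffer, *Sturm's theorem on the zeros of sums of eigenfunctions: Gelfand's strategy implemented*, Mosc. Math. J. 20 (2020), 1–25.

[BJ] M. Bonnefont and A. Joulin, *A note on eigenvalues estimates for one-dimensional diffusion operators*, arXiv:1906.02496.

[Ch] E. W. Cheney, *Introduction to Approximation Theory*, McGraw-Hill, 1966.

[CJ] D. Chafaï and A. Joulin, *Intertwining and commutation relations for birth–death processes*, Bernoulli 19 (2013), 1855–1879.

[CK] H. Cohn and A. Kumar, *Universally optimal distribution of points on spheres*, J. Amer. Math. Soc. 20 (2007), 99–148.

[Cr] M. M. Crum, *Associated Sturm–Liouville systems*, Quart. J. Math. Oxford (2) 6 (1955), 121–127.

[GIT] D. V. Gorbachev, V. I. Ivanov and S. Yu. Tikhonov, *Chebyshev systems and Sturm oscillation theory for discrete polynomials*, arXiv:2501.02358.

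[GK] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, revised ed., AMS Chelsea, 2002.

[KS] S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics*, Wiley, 1966.

[MZO] S. Morozov, D. Zheltkov and A. Osinsky, *Accelerated alternating minimization algorithm for low-rank approximations in the Chebyshev norm*, arXiv:2410.05247.

[OS] S. Odake and R. Sasaki, *Dual Christoffel transformations*, arXiv:1101.5468.

[P] A. Pinkus, *Spectral properties of totally positive kernels and matrices*, in *Total Positivity and Its Applications*, Kluwer, 1996.

[S] B. Schwarz, *Totally positive differential systems*, Pacific J. Math. 32 (1970), 203–229.
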